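\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{On Miyaoka's characterization of quadrics in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Miyaoka and Dedieu--H\"oring, a complex Fano manifold whose pseudo-index equals its dimension $n\ge3$ is a quadric. We prove this for separably rationally connected Fano varieties of dimension $n\ge4$ in every characteristic not dividing $n$. Generic smoothness is replaced by intersection theory on chains of two rational curves and on families of curves of genus one.
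\end{abstract}

\section{Introduction}

\subsection{The pseudo-index}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A \textit{Fano variety} is a smooth projective variety $X$ over $k$ with $-K_X$ ample. Its \textit{pseudo-index} is the minimum of $-K_X\cdot C$ over all rational curves $C\subset X$. Mori showed that it is at most $n+1$, where $n=\dim X$.

In characteristic zero the two largest values determine $X$. The value $n+1$ occurs only for $\PP^n$, by Cho, Miyaoka and Shepherd-Barron \cite{CMSB}. For $n\ge3$, the value $n$ occurs only for the smooth quadric, by Miyaoka \cite{Mi} and Dedieu--H\"oring \cite{DH}.

\begin{ques}\label{q}
Let $p>0$. Is every Fano variety of dimension $n\ge3$ and pseudo-index $n$ a quadric?
\end{ques}

\subsection{Main results}

A rational curve in $X$ is said to have a \textit{cusp} if the differential of its normalization $\PP^1\to X$ vanishes somewhere.

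\begin{thm}\label{main}
Let $X$ be a Fano variety of dimension $n\ge4$ and pseudo-index $n$. Then $X$ is a smooth quadric in each of the following cases.\\
(1) We have $p\nmid n$, and $H^0(X,\Omega_X^1\otimes N^{-1})=0$ for every nef line bundle $N$.\\
(2) The characteristic is arbitrary, and no rational curve of anticanonical degree $n$ has a cusp.
\end{thm}

If $X$ is separably rationally connected, the vanishing in (1) follows by restricting to very free curves. Hence:

\begin{cor}
Let $n\ge4$ and $p\nmid n$. The smooth quadric is the only separably rationally connected Fano variety of dimension $n$ and pseudo-index $n$.
\end{cor}

\begin{rem}
(1) We do not assume that any curve of minimal degree is free, that $K_X$ is divisible, or that $X$ lifts to characteristic zero. Characteristics $2$ and $3$ are allowed.\\
(2) For $p=0$ the hypotheses of Theorem \ref{main}(1) are automatic, so we obtain another proof of the complex theorem for $n\ge4$.\\
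(3) We do not answer Question \ref{q} in full. We do not treat $n=3$. For $n\ge4$, a counterexample would contain a cuspidal curve of minimal degree, and would either have $p\mid n$ or carry a twisted $1$-form as in (1). We have not excluded these two possibilities.
\end{rem}

\subsection{Earlier work}

The proofs in \cite{Mi} and \cite{DH} study rational curves of degree $2n$ through two general points. They use generic smoothness to control the tangent bundle along these curves. This fails in characteristic $p$: Waldron and Witaszek \cite{WW} have found a Fano variety with no free rational curve at all. Separable rational connectedness supplies free curves of large degree, but says nothing directly about curves of minimal degree. The closest results in positive characteristic that we know are those of Kachi and Koll\'ar \cite{KK}. They characterize projective spaces and quadrics under hypotheses on the divisibility or the volume of $-K_X$.

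Our proof has three steps. If all minimal curves are smooth, a double point formula gives the volume of $X$, and $X$ is a quadric (Section \ref{s2}). A singular minimal curve deforms as a curve of arithmetic genus one, and in the absence of cusps the resulting family is too large (Section \ref{s3}). Finally we exclude cusps (Section \ref{s4}).

The idea of dominating singular rational curves by plane cubics, and the bound in Lemma \ref{cusp}, are due to Kebekus \cite{Ke}. The class of the divisor of minimal tangents (Lemma \ref{class}) is central in \cite{DH}. Lemma \ref{theta} extends to singular fibres the familiar vanishing of the square of the normalized theta class on an elliptic scheme.

\begin{nota}
From now on $X$ is a Fano variety of dimension $n\ge4$ and pseudo-index $n$, and $h=-K_X/n$. A \textit{line} is a rational curve $\ell$ with $h\cdot\ell=1$. Classes have rational coefficients, $\equiv$ is numerical equivalence, and obvious pull-backs are omitted. We use the intersection theory of \cite{Fu}.

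For a flat family of curves $\pi:S\to B$ mapping to $X$, the class $\pi_*(h^2)$ is the one given by the Deligne pairing. It is the pull-back of an ample class under the Chow form morphism.
\end{nota}

\section{Minimal rational curves}\label{s2}

\subsection{The family of lines}

A stable map of genus zero and $h$-degree one is the normalization of a line. So lines form a projective scheme, all of whose components have dimension at least $2n-3$ (cf.\ \cite{AO}, \cite[II.1.2]{Ko}). Let $H$ be the normalization of any component, with universal $\PP^1$-bundle $\pi:U\to H$ and evaluation map $\ev:U\to X$. Put
\[
u=\ev^*h,\qquad \psi=\omega_\pi,\qquad v=u+\psi,\qquad a=u+v.
\]
The projective bundle formula, applied after a base change providing a section, shows that $a$ and $uv$ come from $H$, and that
\begin{equation}\label{push}
\pi_*(u^{m+1})\equiv\sum_{i=0}^m u^iv^{m-i}.
\end{equation}
In particular $a\equiv\pi_*(u^2)$ is ample on $H$. Since $U\to H\times X$ is finite, $\psi=a-2u$ is $\ev$-ample. Symmetric polynomials in $u,v$ come from $H$, so
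\begin{equation}\label{anti}
u^iv^j=-u^jv^i\qquad\text{if } i+j=\dim U.
\end{equation}

Let $V$ be a projective variety with a finite map to $\ev^{-1}(x)$ for some $x\in X$. The bundle $P_V=V\times_HU$ has a section $\sigma$ which is contracted to $x$. Hence
\begin{equation}\label{cone}
h\equiv\sigma+a\ \text{ on }P_V,\qquad h^{\dim V+1}=a^{\dim V}>0.
\end{equation}
So the image of $P_V$ in $X$ has dimension $\dim V+1$. All curves in this image are numerically proportional, since $N_1(P_V)$ is spanned by a fibre and by curves in $\sigma$.

It follows that $\ev$ is surjective. Otherwise a fibre would have dimension at least $n-1$, and its lines would cover $X$. Every component of every fibre of $\ev$ therefore has dimension $n-2$ or $n-1$.

\begin{lem}\label{pic}
The group $\Pic X$ is finitely generated of rank one, and $\Pic(X\times X)=\Pic X\oplus\Pic X$.
\end{lem}

\begin{proof}
Suppose that the Picard number is at least two. By the cone theorem \cite[III.1.2]{Ko} there is an extremal ray $R$ not containing the lines of $H$. Choose a rational curve of least degree in $R$ and a point $x$ on it. Its deformations through $x$ form a proper family of dimension at least $n-2$. As above, they sweep out a subvariety of dimension at least $n-1$ all of whose curves lie in $R$. This subvariety meets the locus of lines of $H$ through $x$ in dimension at least $n-2>0$, a contradiction.

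So the Picard number is one. The Albanese map contracts a line, hence is constant. Thus $(\Pic^0_X)_{\rm red}=0$, and both assertions follow.
\end{proof}

Let $\calC\subset U$ be the \textit{cusp locus}, that is, the zero locus of the relative differential $d\ev\in H^0(U,\ev^*T_X\otimes\psi)$.

\begin{lem}\label{dim}
If $\dim\calC\le n-1$, then $\dim U=2n-2$ and $u^{n-1}v^{n-1}=0$.
\end{lem}

\begin{proof}
Suppose that $\dim U=2n-1$. Over a general complete intersection curve in $X$, the section $d\ev$ has finitely many zeros. Since $c_1(T_X)=nh$, we get
\[
0\le u^{n-1}c_n(\ev^*T_X\otimes\psi)=u^{n-1}(\psi^n+nu\psi^{n-1})=u^{n-1}v^n.
\]
By (\ref{anti}) the last number is $-u^n\psi^{n-1}<0$. So $\dim U=2n-2$, and the second assertion is (\ref{anti}).
\end{proof}

\subsection{The case of smooth lines}

\begin{prop}\label{smooth}
If all lines are smooth, then $X$ is a quadric.
\end{prop}

\begin{proof}
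\textit{Step 1: $h^n=2$.} Lemma \ref{dim} applies. Put $\kappa=u^n\psi^{n-2}>0$ and $W=U\times_HU$, and let $q:W\to X\times X$ be the evaluation map. Write $h_1,h_2$ for the two pull-backs of $h$. By Lemma \ref{pic} and symmetry, $q_*[W]\equiv c(h_1+h_2)$ for some $c\in\Q$. Intersecting with $h_1^nh_2^{n-1}$ and using (\ref{push}), we get $c(h^n)^2=\kappa$.

The map $U\to H\times X$ is a closed immersion. So the scheme-theoretic preimage of the diagonal of $X$ is the diagonal $U\subset W$, whose normal bundle is $T_\pi$. Intersect $q_*[W]$ with the diagonal of $X$ and with $h_1^{n-1}$. The excess intersection formula \cite[Theorem 6.3]{Fu} gives
\begin{align*}
2c\,h^n&=u^{n-1}c_{n-1}(\ev^*T_X/T_\pi)\\
&=u^{n-1}(\psi^{n-1}+nu\psi^{n-2})=u^{n-1}v^{n-1}+\kappa=\kappa.
\end{align*}
Hence $h^n=2$.

\textit{Step 2: the lines through a point.} Let $x\in X$, and let $V$ be a component of $\ev^{-1}(x)$, for any choice of $H$. Let $\widetilde X$ be the blow-up at $x$, with exceptional divisor $E$. The scheme-theoretic preimage of $x$ in $P_V$ is $\sigma$. So $P_V$ maps to $\widetilde X$, and $h-E$ pulls back to $a$ by (\ref{cone}). Since $(h-E)^n=1$ and $a^n=0$ on $V$, this map is not surjective. Thus $\dim V=n-2$, and the image is the strict transform $\widetilde D$ of a prime divisor $D$.

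Write $\widetilde D\equiv\delta h-\mu E$, where $\delta=D\cdot\ell$ is a positive integer. From $(h-E)^{n-1}\cdot\widetilde D=0$ we get $\mu=2\delta$. So the strict transform $\tilde\ell$ of a general line of $V$ satisfies
\[
-K_{\widetilde D}\cdot\tilde\ell=-K_{\widetilde X}\cdot\tilde\ell-\widetilde D\cdot\tilde\ell=1+\delta.
\]
The variety $\widetilde D$ is a local complete intersection, and $\tilde\ell$ meets its smooth locus. By \cite[II.1.3]{Ko}, $\operatorname{Hom}(\PP^1,\widetilde D)$ has dimension at least $-K_{\widetilde D}\cdot\tilde\ell+\dim\widetilde D=n+\delta$ at $\tilde\ell$. Nearby maps parametrize lines through $x$, so this dimension is at most $(n-2)+3$. Therefore $\delta=1$.

\textit{Step 3: the embedding.} For each $x$ we have found a divisor $D_x\equiv h$ which is a union of lines through $x$. Only finitely many line bundles are numerically equivalent to $h$. So for one of them, say $L$, we have $D_x\in|L|$ for a dense set of $x$. Given $y\in X$, Step 2 lets us choose such an $x$ lying on no line through $y$, and then $y\notin D_x$. Thus $L$ is ample and globally generated, with $L^n=2$.

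The finite map given by $|L|$ is either birational onto an integral quadric, or of degree two onto $\PP^n$. An integral quadric is normal, so in the first case the map is an isomorphism. In the second case it is flat, and $X$ is given by an equation $y^2+b_1y+b_2=0$ in the total space of some $\calO(j)$. Then $K_X\equiv(j-n-1)L$, so $j=1$ and $X$ is again a quadric.
\end{proof}

\section{Curves of genus one}\label{s3}

The normalization of a singular line is constant on some subscheme of length two, and on only finitely many such subschemes. So it factors through a map $f:C\to X$ from a nodal or cuspidal cubic.

For a flat family $\pi:S\to B$ of integral curves of arithmetic genus one, we write $\omega_\pi=\pi^*\lambda$. The Weierstrass invariants $c_4$ and $\Delta$ of the Jacobian are sections of $\lambda^{4}$ and $\lambda^{12}$. They vanish simultaneously exactly at the cuspidal fibres.

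\subsection{A quadratic relation}

\begin{lem}\label{theta}
Let $\pi:S\to B$ be such a family over a projective variety, and let $L$ be a relatively ample line bundle of degree $e$ on the fibres. Put $\eta=c_1(L)/e$ and $\theta=\pi_*(\eta^2)$. Then
\[
(\eta-\theta/2)^2\equiv\lambda^2/4.
\]
\end{lem}

\begin{proof}
Put $y=\eta-\theta/2+\lambda/2$. We must show that $y^2\equiv\lambda y$. The class $y$ does not change when $L$ is replaced by a power or twisted by a line bundle from $B$. So we may assume that $3\mid e$, and that $L$ embeds the fibres in $\PP^M$, with $M$ as large as we wish. It then suffices to prove $y^2=\lambda y$ in the rational Chow ring of the universal curve $\calS\to\calH$, where $\calH$ is the Hilbert scheme of integral curves of genus one and degree $e$ in $\PP^M$.

Both $\calH$ and $\calS$ are smooth. Indeed, such a curve $C$ is a local complete intersection, and the image of $T_{\PP^M}|_C$ in its normal bundle $N_C$ is a quotient of $\calO_C(1)^{M+1}$, so has no $H^1$. Hence $H^1(N_C)=0$, and $H^0(N_C)$ surjects onto the cokernel, which is supported at the singular point.

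The scheme $\calH$ is irreducible, since its points are obtained by choosing a Weierstrass cubic, a line bundle of degree $e$, and $M+1$ sections. The same argument for the cubics $Y^2+tXY=X^3$ shows that the set $\Xi\subset\calS$ of singular points of fibres is irreducible. It has codimension at least two.

Let $m=je$ with $j\ge1$. On $\calS\setminus\Xi$, consider the map from $\pi^*\pi_*L^j$ to the relative principal parts of order $m-1$ of $L^j$. Both bundles have rank $m$, and the map degenerates exactly at the points $z\in C$ with $L^j|_C\simeq\calO_C(mz)$. Grothendieck--Riemann--Roch gives $c_1(\pi_*L^j)=(m^2\theta-m\lambda)/2+\lambda$. So the degeneracy divisor has class
\[
m^2\eta+\tbinom m2\lambda-c_1(\pi_*L^j)=m^2y-\lambda.
\]

Let $Z$ be a reduced component of this divisor in $\calS\setminus\Xi$. After base change to $Z$ we have a section $\sigma$, and $L^j(-m\sigma)$ comes from $Z$ by the see-saw theorem. So $y$ may be computed there with $\calO(\sigma)$ in place of $L$. This gives $y=\sigma+\lambda$, whose restriction to $\sigma$ is zero. Thus $y|_Z=0$ in $\Pic(Z)_\Q$. By excision, the class
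\[
\frac{y(m^2y-\lambda)}{m^2-1}=y^2+\frac{y^2-\lambda y}{m^2-1}
\]
is a multiple of $[\Xi]$.

As $\pi_*y=1$ and $\pi_*(y^2)=\lambda$, this class pushes forward to $\lambda$. Moreover $\lambda\ne0$ in $\Pic(\calH)_\Q$, because it has degree one on a general pencil of plane cubics, all of whose members are integral. So the class is independent of $m$. Comparing $m=e$ and $m=2e$ gives $y^2=\lambda y$.
\end{proof}

\subsection{Two criteria for smoothness}

\begin{prop}\label{nodes}
If no line has a cusp, then all lines are smooth.
\end{prop}

\begin{proof}
Otherwise we get a stable map $f:C\to X$ from a nodal cubic. The stack of stable maps of genus one and $h$-degree one is proper with finite diagonal \cite{AO}. A component through $f$ has dimension $N\ge-K_X\cdot C=n$. By \cite[Theorem 2.7]{EHKV} and Chow's lemma, it has a generically finite cover by a normal projective variety $B$. Let $\pi:S\to B$ be the resulting family.

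We claim that every fibre is integral. A non-contracted rational component uses up the whole degree. So by stability a reducible fibre consists of a $\PP^1$ mapping onto a line and a contracted curve of genus one, meeting at one point. The following standard argument shows that this line would have a cusp.

Restrict to a discrete valuation ring $R$ with integral generic fibre and this special fibre $S_0$. Let $g:S_R\to S'$ be the Stein factorization of the map to $X\times\Spec R$. Then $S'$ is flat over $R$, and $\calO_{S'_0}$ injects into $g_*\calO_{S_0}$. So $S'_0$ is integral of arithmetic genus one, and $\PP^1\to S'_0$ is bijective and birational. Hence $S_0'$ is a cuspidal cubic, and the normalization of the line factors through it. This proves the claim.

All fibres are now smooth or nodal, so $c_4$ and $\Delta$ have no common zero and $\lambda^2\equiv0$. The map $f$ is isolated among stable maps with the same image cycle, so $\theta=\pi_*(h^2)$ satisfies $\theta^N>0$. Lemma \ref{theta} gives $(h-\theta/2)^2\equiv0$. Therefore, on $S$,
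\[
h^{N+1}=(N+1)(\theta/2)^N>0.
\]
This is impossible, since $h$ comes from $X$ and $N+1>n$.
\end{proof}

\begin{prop}\label{one}
If some line bundle $L$ satisfies $L\equiv h$, then all lines are smooth.
\end{prop}

\begin{proof}
Let $f:C\to X$ arise from a singular line. Choose a smooth point $o\in C$ with $f^*L\not\simeq\calO_C(o)$, and put $x=f(o)$. Consider maps from the members of the Weierstrass family over $\A^5$ to $X$ which send the origin to $x$. By \cite[II.1.7]{Ko}, their parameter space has dimension at least $\chi(f^*T_X(-o))+5=5$ at $f$. Those with the same image cycle as $f$ form finitely many orbits of the four-dimensional group of coordinate changes. So $f$ lies in a one-parameter family whose image moves.

Let $T$ be the smooth projective model of the parameter curve. Extend the generic member to an integral surface finite over $X\times T$, and let $S$ be its $S_2$-hull. The fibres of $S\to T$ have no embedded points and have $L$-degree one. So they are integral, and of arithmetic genus one by flatness.

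On each fibre $L$ has a unique section up to scalar, and it vanishes at a smooth point. These points form a section $\sigma_1$, and $L\equiv\sigma_1+\alpha F$, where $F$ is a fibre. The origins form a section $\sigma\neq\sigma_1$ which is contracted to $x$. Hence
\[
0=L\cdot\sigma\ge\alpha,\qquad 0<L^2=2\alpha-\deg\lambda.
\]
So $\deg\lambda<0$. Then $c_4=\Delta=0$, and all fibres are cuspidal.

The curve $Z$ of cusps is disjoint from $\sigma_1$, so $0\le L\cdot Z=\alpha\,F\cdot Z\le0$. Thus $Z$ is contracted as well. We obtain a curve $V$ of lines through $x$ and a contracted curve in $P_V$ other than its section $\sigma$. This contradicts (\ref{cone}).
\end{proof}

\section{Proof of the main result}\label{s4}

\subsection{The divisor of minimal tangents}

We fix a component $H$ and keep the notation of Section \ref{s2}.

\begin{lem}[cf.\ \cite{Ke}]\label{cusp}
If $p\nmid n$, then $\dim\calC\le n-1$.
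\end{lem}

\begin{proof}
We first show that $v$ is nef on $\calC$. Let $T\to\calC$ be a smooth projective curve. The ruled surface $S=T\times_HU$ has a tautological section $\sigma$, with normal bundle $N=\psi^{-1}|_T$. The restriction of $S\to X$ to $2\sigma$ factors through $T$, because the relative differential vanishes along $\sigma$.

Now $\Pic(2\sigma)=\Pic T\oplus H^1(T,N^{-1})$, and $-K_X$ pulls back to $\calO_S(n\sigma)$ up to a twist from $T$. So the component of $\calO_S(\sigma)|_{2\sigma}$ in $H^1(T,N^{-1})$ is killed by $n$, hence is zero. Thus $\calO_S(\sigma)\otimes N^{-1}$ is trivial on $2\sigma$. A trivializing section lifts to $S$, because $\calO_S(-\sigma)$ has no cohomology on the fibres. Its zero locus is a section $\sigma'$ disjoint from $\sigma$. Since $h\equiv\sigma+v$ on $S$, we get $v\cdot T=h\cdot\sigma'\ge0$.

Let $W\subset\calC$ be a subvariety of dimension $m$. It is finite over $H$, so $(u+v)^m>0$ on $W$. As $u$ and $v$ are nef there, $\sum u^iv^{m-i}>0$. By (\ref{push}) this is the degree of $h^{m+1}$ on $W\times_HU$. Hence $m+1\le n$.
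\end{proof}

From now on assume $p\nmid n$, so that Lemma \ref{dim} applies. Let $\PP(T_X)$ be the bundle of tangent directions, with $\xi=c_1(\calO(1))$. The tangent map $\tau:U\setminus\calC\to\PP(T_X)$ satisfies $\tau^*\xi=\psi$, so it is finite over $X\setminus\ev(\calC)$. The closure of its image is a prime divisor $\calV$. This divisor is defined by a form
\[
\Phi\in H^0(X,\operatorname{Sym}^d\Omega_X^1\otimes M),
\]
where $d\ge1$ and $M\equiv th$ for an integer $t$.

\begin{lem}\label{class}
We have $t\le d$. If $t=d$, then $\ev(\calC)$ has codimension at least two.
\end{lem}

\begin{proof}
On $\PP(T_X)$ we have $h^{n-1}(\xi+h)^n=0$, because $c_1(T_X)=nh$. So
\[
h^{n-1}(\xi+h)^{n-1}\cdot\calV=(t-d)\,h^n.
\]
Blow up the zero scheme of $d\ev$ in $U$, with exceptional divisor $E$. Then $\tau$ becomes a morphism, and $\xi+h$ pulls back to $v-E$. So $t-d$ has the sign of $u^{n-1}(v-E)^{n-1}$.

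Over a general complete intersection curve $\Gamma\subset X$, the divisor $E$ maps to finitely many points of $U$. Since $u^{n-1}v^{n-1}=0$, our number equals $-u^{n-1}E(-E)^{n-2}$. As $-E$ is ample over $U$, this is at most zero, with equality only if $\Gamma$ misses $\ev(\calC)$.
\end{proof}

\subsection{Chains of two lines}

Let $Y=(U\times_XU)_{\rm red}$. It parametrizes pairs of lines with a common marked point $z$. Let $\psi_1,\psi_2$ be the two pull-backs of $\psi$.

\begin{lem}\label{chain}
Let $s$ be a nonzero section of $\psi_1^i\otimes\psi_2^j\otimes M$ on $Y$, where $i,j\ge1$ and $t\le i+j$. Then $t=i+j$. Moreover, $s$ does not vanish on the whole preimage of any subvariety $\Sigma\subset X$ of codimension two.
\end{lem}

\begin{proof}
Choose a component of $Y$ on which $s\ne0$. It has dimension at least $3n-4$. Marking one more point on each line gives a variety of dimension at least $3n-2$, with a map $(x_1,x_2)$ to $X\times X$. Let $G$ be a component of the fibre through a general point, containing that point. Then $\dim G\ge n-2$ and $s|_G\neq0$.

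For $r=1,2$ we have a $\PP^1$-bundle $P_r\to G$ with two distinct sections. The section $\sigma_r$ is contracted to $x_r$, and the section $\zeta_r$ marks $z$. Put $D_r=\zeta_r^*\sigma_r$, an effective Cartier divisor on $G$, and let $a_r$ be the pull-back of $a$. As in (\ref{cone}), $h\equiv\sigma_r+a_r$ on $P_r$. Restricting to $\zeta_r$ gives $u\equiv D_r+a_r$, whence $\psi_r\equiv a_r-2u\equiv-D_r-u$. Therefore, on $G$,
\[
\operatorname{div}(s)+iD_1+jD_2+(i+j-t)u\equiv0.
\]
Each term is effective or nef, so each is numerically trivial. In particular $s$ vanishes nowhere on $G$, and $D_1=D_2=0$. Then $u\equiv a_1\equiv a_2$. This class is ample, since $G\to H\times H\times X$ is finite. Hence $t=i+j$.

Suppose that $s$ vanishes over $\Sigma$. Then $x_1\notin\Sigma$, by the general choice of the marked point. By (\ref{cone}) and Lemma \ref{pic}, the image of $P_1$ is $X$ or an ample divisor, so it meets $\Sigma$. As $X$ is smooth, the preimage of $\Sigma$ in $P_1$ has dimension at least $\dim P_1-2\ge n-3\ge1$.

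Take a complete curve $C$ in this preimage. It misses $\sigma_1$, so it is not a fibre. The sections $\zeta_1$ and $\sigma_1$ are disjoint, so $\zeta_1\equiv\sigma_1+a_1$ and $\zeta_1\cdot C=a_1\cdot C>0$. Thus $z\in\Sigma$ at some point of $G$. There $s$ vanishes, a contradiction.
\end{proof}

\begin{prop}\label{zeros}
If $d\ge2$, then $t=d$, and the set $Z(\Phi)=\{x\in X:\Phi_x=0\}$ has codimension at least three.
\end{prop}

\begin{proof}
Let $w_1,w_2$ be tangent vectors at $z$ to the two lines, so that $\Phi(w_1)=\Phi(w_2)=0$. For general $z$, every pair of directions in $\calV_z$ arises in this way.

Suppose first that the set $\calV_z$ is not a hyperplane for general $z$. Then some secant line is not contained in it. So for some $0<i<d$, the part of $\Phi(w_1+w_2)$ of bidegree $(i,d-i)$ is a nonzero section of $\psi_1^i\otimes\psi_2^{d-i}\otimes M$. It vanishes over $Z(\Phi)$, and the proposition follows from Lemmas \ref{class} and \ref{chain}.

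Now suppose that the set $\calV_z$ is a hyperplane for general $z$. The form $\Phi$ is irreducible over $k(X)$, and over an algebraic closure it is a power of a linear form. Hence $p>0$, $d$ is a power of $p$, and in a local frame $\Phi=\sum b_iy_i^d$, where the $y_i$ are linear coordinates on $T_X$. Consider
\[
s=\sum_i y_i(w_1)^d\,\mathrm{d}b_i(w_2).
\]
This is independent of the frame, since transition functions enter only through their $d$-th powers. It is compatible with changes of trivialization of $M$, since $\Phi(w_1)=0$. So $s$ is a section of $\psi_1^d\otimes\psi_2\otimes M$. As $t<d+1$, Lemma \ref{chain} gives $s=0$.

Work on a dense open set where $b_1=1$. By irreducibility some $b_i$ is not a $p$-th power, so $\mathrm db_i\ne0$. Take $w_1$ with $y_i=1$, $y_1=-b_i(z)^{1/d}$ and all other coordinates zero. Then $s=0$ says that $\mathrm db_i$ vanishes on $\calV_z$. This forces $d=1$, a contradiction.
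\end{proof}

\subsection{Purity of the cusp locus and conclusion}

\begin{lem}\label{purity}
Let $X^\circ\subset X$ be an affine open set meeting $\ev(\calC)$. Suppose that, over $X^\circ$, the set $\calC$ is the common zero locus of $c$ sections of $\psi$. Then $\dim(\ev(\calC)\cap X^\circ)\ge2n-2-c$.
\end{lem}

\begin{proof}
We use Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}. It says that the zero set of $c$ non-units in a complete noetherian local domain of dimension $m$ cannot be disconnected by removing a closed subset of dimension less than $m-c-1$.

The ring $R=\bigoplus_{j\ge0}H^0(\ev^{-1}(X^\circ),\psi^j)$ is a finitely generated normal domain of dimension $2n-1$, so its completed local rings are domains. The zero set of our sections in $\Spec R$ is the union of the vertex locus $\Spec R_0$ and the cone over $\calC$. These two sets meet in the image of $\calC$ in $\Spec R_0$. That image has the same dimension as $\ev(\calC)\cap X^\circ$, which is less than $n$. So near a point of the intersection neither set contains the other. Apply the theorem at such a point.
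\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from Propositions \ref{nodes} and \ref{smooth}. For (1), consider the integers $d$ and $t$ attached to each component $H$.

Suppose that $d=1$ for some $H$. Then $\Phi$ is a nonzero section of $\Omega^1_X\otimes M$, so $t>0$ by hypothesis, and $t=1$ by Lemma \ref{class}. By Propositions \ref{one} and \ref{smooth}, $X$ is a quadric.

Suppose that $d\ge2$ for every $H$, and fix one of them. By Proposition \ref{zeros} and Lemma \ref{class}, $\dim\ev(\calC)\le n-2$. Let $x\notin Z(\Phi)$. Near $x$, choose a frame $e_1,\dots,e_n$ of $T_X$ such that $\Phi(e_n)$ is a unit. Since $\Phi(d\ev)=0$, the vanishing of the first $n-1$ coordinates of $d\ev$ forces the vanishing of the last. Lemma \ref{purity} with $c=n-1$ therefore shows that $x\notin\ev(\calC)$.

Hence $\ev(\calC)\subset Z(\Phi)$, which has dimension at most $n-3$. Lemma \ref{purity} with $c=n$ now gives $\calC=\emptyset$. This holds for every $H$, so no line has a cusp, and part (2) applies.
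\end{proof}

\end{document}
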